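\documentclass[11pt]{article}
\usepackage[margin=1in]{geometry}
\usepackage{amsmath,amssymb,amsthm}
\newtheorem{theorem}{Theorem}
\newtheorem{lemma}{Lemma}
\newtheorem{corollary}{Corollary}
\newcommand{\mck}{\textsc{Edge-$k$-Coloring}}
\newcommand{\FF}{\textsc{First-Fit}}
\newcommand{\NF}{\textsc{Next-Fit}}
\newcommand{\LOT}{\textsc{Lottery}}
\newcommand{\OPT}{\mathrm{Opt}}
\newcommand{\A}{\mathrm{A}}
\newcommand{\D}{\mathrm{D}}
\newcommand{\E}{\mathbb{E}}
\newcommand{\C}{\mathcal{C}}

\title{Optimal Online Edge Coloring of General Graphs\\ with a Fixed Number of Colors}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
The edges of a graph arrive online, and as many as possible are to be properly colored with $k$ colors. For general graphs, the competitive ratio has been placed between $2\sqrt3-3\approx0.464$ and $\frac47$, and optimal algorithms have been found for paths and trees.

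We determine the optimal ratio on general graphs for every sufficiently large $k$. It is exactly $\frac12$, and it is attained by a randomized algorithm. Randomization is necessary: for every $k\ge3$, each deterministic algorithm has a ratio below $0.497$. We also show that the ratio of every fair deterministic algorithm, including \FF, tends to $2\sqrt3-3$ as $k$ grows. On $k$-colorable graphs, the optimal deterministic ratio tends to $\frac12$.
\end{abstract}

\section{Introduction}

In the problem \mck, introduced by Favrholdt and Nielsen~\cite{FN}, an algorithm has $k$ colors and sees the edges of an unknown graph one at a time. Each edge must be colored or rejected on arrival, adjacent edges must get different colors, and no decision can be changed. The aim is to color as many edges as possible. For $k=1$, this is online matching with edge arrivals.

Favrholdt and Mikkelsen~\cite{FM} found optimal algorithms for paths and an optimal deterministic algorithm for trees. They left two questions about general graphs: can the ratio $2\sqrt3-3$ be beaten, and what is an optimal algorithm? We answer both for all sufficiently large $k$.

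\paragraph{Quality measure.}
Let $\A(\sigma)$ be the number of edges that an algorithm $\A$ colors on the input $\sigma$, and let $\OPT(\sigma)$ be the offline optimum. We call $\A$ \emph{$C$-competitive} if $\E[\A(\sigma)]\ge C\cdot\OPT(\sigma)-b$ for all $\sigma$, where $b$ does not depend on $\sigma$. If $b=0$ works, $\A$ is \emph{strictly} $C$-competitive. The supremum of all such $C$ is the \emph{competitive ratio} $C_\A(k)$. For randomized algorithms, the input is fixed before any random choices are made. Our positive result is strict, and our negative results allow any additive constant.

\paragraph{Notation and terminology.}
All graphs are simple, and $k$-colorable means $k$-edge-colorable. At a given time, $d(v)$ is the number of revealed edges at $v$, and $\C_v$ is the set of colors on them. A color is \emph{available} for an edge $uv$ if it is not in $\C_u\cup\C_v$. We write $z^+=\max\{z,0\}$, and $O_k(1)$ denotes a quantity bounded in terms of $k$ alone. We often use K\H{o}nig's theorem that a bipartite graph of maximum degree at most $k$ is $k$-colorable.

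\paragraph{Algorithms.}
A \emph{fair} algorithm colors every edge that has an available color. Two examples are \FF, which takes the smallest available color, and \NF, which searches cyclically, starting after the color it used last.

Our algorithm, \LOT, is defined in Section~\ref{sec:rand}. It aims to give each edge each color with probability slightly less than $1/k$. To this end, it raises the weight of a color that was unlikely to be available, but only up to a constant factor. It is not fair.

\paragraph{Previous results.}
Favrholdt and Nielsen~\cite{FN} proved that every fair algorithm is $(2\sqrt3-3)$-competitive, and that \NF\ is no better in the worst case over $k$. For $k\le 2$, fair algorithms are $\frac12$-competitive. They also gave upper bounds of $\frac29(\sqrt{10}-1)\approx0.48$ for \FF\ as $k$ grows, $\frac12$ for fair deterministic algorithms, and $\frac47$ for all algorithms. On $k$-colorable graphs, they showed that fair algorithms are $\frac12$-competitive and that no deterministic algorithm is better than $\frac23$-competitive. On trees, the optimal deterministic ratio is $\frac{k-1}k$ for $k\ge2$~\cite{FM}. For $k=1$, Gamlath et al.~\cite{GKMSW} showed that even fractional algorithms cannot beat $\frac12$ on general graphs.

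In the minimization version, all edges must be colored using few colors. Bar-Noy, Motwani and Naor~\cite{BMN} showed that $2\Delta-1$ colors are needed when the maximum degree $\Delta$ is small compared with the number $n$ of vertices. Blikstad, Svensson, Vintan and Wajc showed that $(1+o(1))\Delta$ colors suffice for $\Delta=\omega(\log n)$~\cite{BSVW1}, and later that this can be done deterministically~\cite{BSVW2}. Applying the randomized method of~\cite{BSVW1} to a greedily chosen subgraph of maximum degree $k$ is a natural route to a ratio of $\frac12-o(1)$ for \mck. That route loses a lower-order term, so it does not give an optimal algorithm for any fixed $k$.

\paragraph{Our contribution.}
Our main result is that \LOT\ is strictly $\frac12$-competitive on all graphs for every $k\ge k_0$, where $k_0$ is an absolute constant (Theorem~\ref{thm:main}). The instance of~\cite{GKMSW} extends directly to every $k$ (Theorem~\ref{thm:half}), so \LOT\ is optimal.

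The analysis needs neither near-independence between vertices nor concentration of degrees. It rests on an inequality for a single color class that holds under whatever correlations the input creates (Lemma~\ref{lem:key}). This inequality has a small surplus, which pays for all interference between colors.

For deterministic algorithms, we introduce an adversary that maintains pairs of vertices with disjoint color sets. It gives three results.
\begin{itemize}
\item On $k$-colorable graphs, no deterministic algorithm beats $\frac12+O(k^{-1/2})$ (Theorem~\ref{thm:colorable}). This asymptotically closes the gap between $\frac12$ and $\frac23$.
\item No fair deterministic algorithm beats $2\sqrt3-3+O(k^{-1/2})$ (Theorem~\ref{thm:fair}). This is asymptotically tight, and it determines the limiting ratio of \FF.
\item For $k\ge3$, every deterministic algorithm has a ratio below $0.497$ (Theorem~\ref{thm:det}).
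\end{itemize}

The main result has two limitations. Our proof gives the enormous value $k_0=10^{32}$, which we have not tried to optimize, and we do not determine the optimal ratio for $3\le k<k_0$. Also, \LOT\ computes certain probabilities by enumeration, so it does not run in polynomial time.

Several ingredients come from earlier work. Building a coloring from one online matching per color is standard~\cite{CPW,BSVW1}. Greedy matching on sampled edges was studied in~\cite{GTW}, and dividing by the probability of availability is the usual device in online contention resolution~\cite{EFGT}. Lemma~\ref{lem:delete} is the alternating path argument familiar from the analysis of \textsc{Ranking}~\cite{KVV}. Collecting vertices with equal color sets by the pigeonhole principle goes back to~\cite{BMN}. The final configuration in Theorem~\ref{thm:fair} follows the example against \NF\ in~\cite{FN}; the new point is that every fair deterministic algorithm can be driven into it.

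\section{A Sampling Technique for Proving Positive Results}

In this section there is only one color. The edges of a graph $G$ arrive in a fixed order, and each edge $e$ has an independent coin that succeeds with probability $a_e$. An edge is \emph{available} if both endpoints are unmatched when it arrives. The \emph{sampled greedy process} adds $e$ to a matching $M$ if $e$ is available and its coin succeeds. Let $\alpha_e$ be the probability that $e$ is available.

\begin{lemma}\label{lem:delete}
Fix the coins and run the process on $G$ and on $G-w$, counting $w$ as matched in the second run. At all times, the two sets of matched vertices differ in exactly one vertex.
\end{lemma}

\begin{proof}
Initially they differ in $w$. Suppose that they differ in $z$. An edge not containing $z$ is treated alike in both runs. An edge $zy$ is skipped by the run in which $z$ is matched. If the other run takes it, the sets now differ in $y$ only.
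\end{proof}

Throughout the paper, let
\[
\mu=0.999,\qquad \Lambda=25000,\qquad \gamma=10^{-10},\qquad
\lambda(\alpha)=\min\{\Lambda,\mu/\alpha\},
\]
with $\lambda(0)=\Lambda$. Note that $\lambda(\alpha)\ge\mu$ for $0\le\alpha\le1$.

\begin{lemma}\label{lem:key}
Let $k\ge10^6$, and let $E^*$ be a set of edges of $G$ with at most $k$ edges at each vertex. Suppose that $\lambda(\alpha_e)/k\le a_e\le2\Lambda/k$ for all $e\in E^*$. The probabilities of the other edges are arbitrary. Then
\[
2k\,\E|M|\ \ge\ |E^*|+\gamma k\,\E|M\cap E^*|.
\]
\end{lemma}

\begin{proof}
Let $x_v$ be the probability that $v$ is matched at the end, and let $q_v=1-x_v$. Extend $E^*$ to a set $E^+$ with exactly $k$ edges at every vertex of $G$ by attaching pendant \emph{dummy} edges. These take no part in the process, and their new endpoints always count as matched.

For $e\in E^+$, let $h_e$ be the probability that both endpoints are matched at the end, and let $f_e$ be the probability that neither is. Let $H$ and $F$ be the sums of these numbers over $E^+$. We have $h_e-f_e=x_u+x_v-1$ for $e=uv\in E^*$, and $h_e-f_e=x_v$ for a dummy edge at $v$. Hence
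\begin{equation}\label{eq:S}
S:=2k\,\E|M|-|E^*|=H-F.
\end{equation}
We will prove that $S\ge H/202$ and that $H$ is at least a constant times $k\,\E|M\cap E^*|$.

Call $e\in E^*$ \emph{loose} if $\alpha_e>\mu/\Lambda$. All other edges of $E^+$, including the dummy edges, are \emph{tight}. Let $H_t$ and $F_t$ be the contributions of the tight edges to $H$ and $F$, and let $F_\ell=F-F_t$. A loose edge enters $M$ with probability $a_e\alpha_e\ge\mu/k$. The number $T_v$ of tight edges at $v$ therefore satisfies
\begin{equation}\label{eq:T}
T_v\ge k(1-x_v/\mu).
\end{equation}
A tight edge $e=uv\in E^*$ satisfies
\begin{equation}\label{eq:tight}
a_e\ge\Lambda/k,\qquad f_e\le\alpha_e<1/\Lambda,\qquad q_u+q_v\le1+f_e<1+1/\Lambda.
\end{equation}

\paragraph{Step 1: The matched edges of $E^*$.}
We show that
\begin{equation}\label{eq:picks}
k\,\E|M\cap E^*|\le400\Lambda H.
\end{equation}
Fix $e=uv\in E^*$ and condition on the coins of the edges that meet neither $u$ nor $v$. This determines the run on $G-u-v$. Call an endpoint of $e$ \emph{crowded} if at least $k/2$ edges of $E^*$ lead from it to vertices of $G-u-v$ that are unmatched at the end of this run.

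If $e\in M$, the run on $G$ agrees with this run outside $\{u,v\}$. If, moreover, $u$ is not crowded, then more than $k/2$ edges of $E^+$ at $u$ have both endpoints matched. Each vertex lies in at most one edge of $M$, and each edge of $E^+$ is counted from at most two endpoints. Thus the expected number of edges in $M\cap E^*$ with an uncrowded endpoint is at most $4H/k$.

Suppose that both endpoints are crowded. Consider the edges of $E^*$ from $u$ to vertices left unmatched in $G-u-v$. At least two of their coins succeed with probability at least
\[
\Pr\bigl[\mathrm{Bin}(\lceil k/2\rceil,\mu/k)=2\bigr]>1/14.
\]
If this happens, $u$ ends up matched. Otherwise the run on $G$ would equal the run on $G-u$. By Lemma~\ref{lem:delete}, one of the two neighbors would stay unmatched, and its edge to $u$ would have been taken. The same holds independently for $v$. So both endpoints are matched with conditional probability at least $1/196$, while $e\in M$ has conditional probability at most $2\Lambda/k$. Hence the probability that $e\in M$ and both endpoints are crowded is at most $392\Lambda h_e/k$. Summing over $e$ proves~\eqref{eq:picks}.

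\paragraph{Step 2: The view from one vertex.}
Fix $v$ and condition on the coins of all edges not at $v$. Call an edge $vw$ of $G$ \emph{open} if $w$ is unmatched in the run on $G-v$ when $vw$ arrives. In the run on $G$, the vertex $v$ is matched by its first open edge whose coin succeeds. It therefore stays unmatched with conditional probability
\[
\pi_v=\prod_{e\ni v\text{ open}}(1-a_e),
\qquad\text{and}\qquad
1-\pi_v\ge\pi_v\sum_{e\ni v\text{ open}}a_e.
\]
Let $n_v$ be the number of tight edges at $v$ whose other endpoint is unmatched at the end of the run on $G-v$. All these edges are open.

If $v$ stays unmatched, the runs on $G$ and $G-v$ agree. If $v$ is matched to $w$, the remaining vertices behave as in $G-v-w$. By Lemma~\ref{lem:delete}, and because $G$ is simple, at least $T_v-n_v-1$ tight edges at $v$ then have both endpoints matched. Let $h(v)$ and $f(v)$ be the sums of $h_e$ and $f_e$ over the tight edges at $v$. We have shown that
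\begin{equation}\label{eq:vertex}
h(v)\ge\E\bigl[(1-\pi_v)(T_v-n_v-1)^+\bigr],
\qquad f(v)=\E[\pi_vn_v].
\end{equation}

\paragraph{Step 3: The tight edges.}
We show that
\begin{equation}\label{eq:Ft}
F_t\le18H/\Lambda.
\end{equation}
If a tight edge $e=uv\in E^*$ has $x_u,x_v>0.6$, then $h_e>0.2$, and so $f_e\le5h_e/\Lambda$ by~\eqref{eq:tight}. These edges contribute at most $5H/\Lambda$. Every other tight edge of $E^*$ is counted in $f(v)$ for some $v$ with $x_v\le0.6$. For such a vertex, \eqref{eq:T} gives $T_v\ge0.399k$. We split $\E[\pi_vn_v]$ according to the value of $n_v$.

If $n_v\le k/5$, then $T_v-n_v-1\ge k/6$ and $1-\pi_v\ge\pi_vn_v\Lambda/k$. By~\eqref{eq:vertex}, this part of $\E[\pi_vn_v]$ is at most $6h(v)/\Lambda$. Its sum over all vertices is at most $12H/\Lambda$.

If $n_v>k/5$, let $\pi'\le e^{-\Lambda/5}$ be the probability that the coins of all these $n_v$ edges fail. With conditional probability
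\[
(1-\pi')\,\pi_v/\pi'\ \ge\ \pi_v(e^{\Lambda/5}-1),
\]
at least one of them succeeds and the coins of all other open edges at $v$ fail. Then $v$ is matched by an edge of $E^*$. Since $n_v\le k$, the sum of this part of $\E[\pi_vn_v]$ over all vertices is at most $2k\,\E|M\cap E^*|/(e^{\Lambda/5}-1)$. By~\eqref{eq:picks}, this is at most $H/\Lambda$. The three bounds add up to~\eqref{eq:Ft}.

\paragraph{Step 4: Charging from tight to loose edges.}
For a loose edge $e$, let $\lambda'_e=\min\{\lambda(\alpha_e),5\}$. For an endpoint $v$ of $e$, let $p_{e,v}$ be the probability that $e$ is available and $v$ is unmatched at the end. In the notation of Step~2, put
\[
\tau_v=\frac1k\sum_{e\ni v\text{ loose and open}}\lambda'_e .
\]
Then $\tau_v\le5$ and $1-\pi_v\ge\pi_v\tau_v$. Also, $p_{e,v}=\E[\pi_v\mathbf 1_{\{e\text{ open}\}}]$. Now~\eqref{eq:vertex} gives
\begin{equation}\label{eq:gain}
h(v)+5f(v)\ \ge\ (T_v-1)\,\E[\pi_v\tau_v]\ =\ \frac{T_v-1}{k}\sum_{e\ni v\text{ loose}}\lambda'_e\,p_{e,v}.
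\end{equation}
Let $r_v=(q_v-0.002)^+$. By~\eqref{eq:T}, $(T_v-1)/k\ge r_v$ whenever $r_v>0$. By~\eqref{eq:tight}, $r_u+r_v\le1$ for every tight edge $uv\in E^*$. Multiplying~\eqref{eq:gain} by $r_v$ and summing over $v$, we obtain
\begin{equation}\label{eq:W}
H_t+5F_t\ge\sum_{e\text{ loose}}W_e,
\qquad\text{where}\quad
W_{e}=\lambda'_e\bigl(r_u^2\,p_{e,u}+r_v^2\,p_{e,v}\bigr)\ \text{ for } e=uv.
\end{equation}

\paragraph{Step 5: The loose edges.}
We show that every loose edge $e=uv$ satisfies
\begin{equation}\label{eq:loose}
h_e-f_e+W_e\ge f_e/100.
\end{equation}
Assume that $q_u\ge q_v$, and let $\delta=f_e-h_e=q_u+q_v-1$. If $\delta\le-0.01$, then~\eqref{eq:loose} is immediate. Otherwise $q_u>0.495$. Since $p_{e,u}\ge f_e$ and $\lambda'_e\ge\mu$, we get
\[
W_e\ge0.243\,\lambda'_ef_e\ge0.24f_e .
\]
This settles the case $\delta\le0$. For $\delta>0$, it suffices to prove that $W_e\ge1.05\,\delta$, because then
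\[
W_e=\tfrac{20}{21}W_e+\tfrac1{21}W_e\ge\delta+f_e/100 .
\]
If $\lambda'_e=5$, then $W_e\ge1.2f_e\ge1.2\,\delta$. So assume that $\lambda'_e=\mu/\alpha_e$. With $\varphi_u=p_{e,u}/\alpha_e$ and $\varphi_v=p_{e,v}/\alpha_e$, we have $W_e=\mu(r_u^2\varphi_u+r_v^2\varphi_v)$.

From $\alpha_e\le p_{e,u}+x_u$ and $p_{e,u}\ge\delta$, we get $\varphi_u\ge\delta/(\delta+x_u)=\delta/q_v$, and likewise for $v$. Counting unmatched endpoints on the event that $e$ is available gives $p_{e,u}+p_{e,v}\ge\alpha_e+f_e-h_e\ge\alpha_e$. Thus
\[
\varphi_u\ge\delta/q_v,\qquad \varphi_v\ge\delta/q_u,\qquad \varphi_u+\varphi_v\ge1.
\]

\emph{Case 1: $\delta\ge0.1$.} By the Cauchy--Schwarz inequality,
\[
W_e\ge\mu\delta\Bigl(\frac{r_u^2}{q_v}+\frac{r_v^2}{q_u}\Bigr)
\ge\mu\delta\,\frac{(1+\delta-0.004)^2}{1+\delta}
\ge\mu\delta\,(1+\delta-0.008)>1.05\,\delta.
\]

\emph{Case 2: $\delta<0.1$ and $q_v\ge\frac13$.} Here $W_e\ge\mu r_v^2\ge\mu\cdot0.331^2>0.105>1.05\,\delta$.

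\emph{Case 3: $q_v<\frac13$.} Here $q_u>\frac23$, so $W_e\ge\mu r_u^2\delta/q_v\ge3\mu\cdot0.664^2\,\delta>1.05\,\delta$.

\paragraph{Conclusion.}
By~\eqref{eq:S}, \eqref{eq:W} and~\eqref{eq:loose},
\[
S=\sum_{e\text{ loose}}(h_e-f_e)+H_t-F_t\ \ge\ F_\ell/100-6F_t .
\]
Together with~\eqref{eq:Ft}, this gives
\[
H=S+F_\ell+F_t\le101S+601F_t\le101S+H/2 .
\]
So $S\ge H/202$. By~\eqref{eq:picks}, $S\ge k\,\E|M\cap E^*|/(202\cdot400\Lambda)\ge\gamma k\,\E|M\cap E^*|$.
\end{proof}

\section{Randomized Coloring of General Graphs}\label{sec:rand}

We would like to run the process of Lemma~\ref{lem:key} once for each color. The obstacle is that an edge can take only one color. If several rarely available colors happen to be available together, their probabilities may add up to more than $1$. Resolving such conflicts makes the color classes depend on each other. We confine this dependence to groups of colors. A group is large enough that conflicts are rare, and small enough that it colors any given edge only with small probability.

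Let $k\ge10^{32}$. The algorithm \LOT\ partitions the colors into groups, each of size between $2\cdot10^{21}$ and $4\cdot10^{21}$. It divides $[0,k)$ into one segment per group, with length equal to the size of the group. Each arriving edge $e$ draws an independent uniform \emph{ticket} $\xi_e\in[0,k)$.

We describe the rule for one group. Number its colors $1,\dots,m$, and shift coordinates cyclically so that its segment is $[0,m)$. Let $M_j$ be the set of edges with color $j$. Let $I_{e,j}$ be $1$ if color $j$ is available when $e$ arrives, and $0$ otherwise. Set $s_{e,0}=0$, and do the following for $j=1,\dots,m$.
\begin{enumerate}
\item Compute the probability $\alpha_{e,j}$ that $e$ is available in the sampled greedy process in which each earlier edge $e'$ has the probability $a_{e',j}$ from item~4.
\item If $s_{e,j-1}>m-\Lambda$, say that $e$ \emph{overflows at $j$} and set $\lambda_{e,j}=0$. Otherwise, set $\lambda_{e,j}=\lambda(\alpha_{e,j})$.
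\item Set $s_{e,j}=s_{e,j-1}+\lambda_{e,j}I_{e,j}$. If $\xi_e\in[s_{e,j-1},s_{e,j})$, give $e$ the color $j$.
\item Record $a_{e,j}=0$ if $e$ has one of the colors $1,\dots,j-1$. Otherwise, record $a_{e,j}=\lambda_{e,j}/(k-s_{e,j-1})$.
\end{enumerate}
These steps are carried out in every group, and an edge that gets no color is rejected. The intervals in item~3 are disjoint and lie in the segment of the group. An unavailable color has an empty interval. Thus \LOT\ is an online algorithm that produces a proper partial coloring.

\begin{lemma}\label{lem:cond}
Fix the input and a group. Conditional on $M_1,\dots,M_{j-1}$, the numbers $a_{e,j}$ are fixed, and $M_j$ is distributed as the output of the sampled greedy process with these probabilities. In particular, $\E[I_{e,j}\mid M_1,\dots,M_{j-1}]=\alpha_{e,j}$.
\end{lemma}

\begin{proof}
By induction, the matchings $M_1,\dots,M_{j-1}$ determine $s_{e,0},\dots,s_{e,j-1}$, $\alpha_{e,j}$, $\lambda_{e,j}$ and $a_{e,j}$ for all $e$. Fix possible values of these matchings. By induction over the edges, the algorithm produces exactly these values if and only if
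\[
\xi_e\in[s_{e,i-1},s_{e,i})\ \text{ for } e\in M_i,\ i<j,
\qquad\text{and}\qquad
\xi_e\in[s_{e,j-1},k)\ \text{ for all other } e.
\]
This is a product event. So the tickets remain independent, and each is uniform on its interval. Say that the coin of $e$ succeeds if $\xi_e\in[s_{e,j-1},s_{e,j-1}+\lambda_{e,j})$. This has conditional probability $a_{e,j}$. The edge gets color $j$ exactly when its coin succeeds and color $j$ is available.
\end{proof}

\begin{theorem}\label{thm:main}
For every $k\ge10^{32}$, \LOT\ is strictly $\frac12$-competitive for \mck.
\end{theorem}

\begin{proof}
Fix the input, and let $E^*$ be the set of edges colored by $\OPT$. Consider a group with $m$ colors. Let $E^*_j$ consist of the edges of $E^*$ that neither have one of the colors $1,\dots,j-1$ nor overflow at $j$. This set is determined by $M_1,\dots,M_{j-1}$. Its edges satisfy $\lambda(\alpha_{e,j})/k\le a_{e,j}\le2\Lambda/k$, and $M_j\cap E^*=M_j\cap E^*_j$. By Lemmas~\ref{lem:key} and~\ref{lem:cond},
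\[
2k\,\E|M_j|\ge\E|E^*_j|+\gamma k\,\E|M_j\cap E^*|.
\]
Let $p_e$ be the probability that $e$ gets a color from the group, and let $\omega_e$ be the probability that it overflows at some color of the group. Summing over $j$, we get
\begin{equation}\label{eq:group}
2k\sum_{j=1}^m\E|M_j|\ \ge\ m|E^*|+\sum_{e\in E^*}\bigl(\gamma kp_e-mp_e-m\omega_e\bigr).
\end{equation}

We claim that every term of the last sum is nonnegative. Since $s_{e,m}$ is determined before $\xi_e$ is drawn, $\E[s_{e,m}]=kp_e$. Let
\[
Z=\sum_{j=1}^m\lambda_{e,j}(I_{e,j}-\alpha_{e,j}).
\]
By Lemma~\ref{lem:cond}, the summands are martingale differences with respect to $M_1,\dots,M_m$. Hence
\[
\E[Z^2]\le\sum_{j}\E[\lambda_{e,j}^2\alpha_{e,j}]\le\Lambda\sum_j\E[\lambda_{e,j}I_{e,j}]=\Lambda kp_e.
\]
We always have $\lambda_{e,j}\alpha_{e,j}\le\mu$. If $e$ overflows, then $s_{e,m}>m-\Lambda$, and so $Z>(1-\mu)m-\Lambda\ge m/2000$. Chebyshev's inequality and $m\ge2\cdot10^{21}$ now give
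\[
m\omega_e\le\frac{4\cdot10^6\Lambda}{m}\,kp_e\le\frac\gamma2\,kp_e .
\]
Also, $m\le4\cdot10^{21}\le\gamma k/2$. This proves the claim.

By~\eqref{eq:group}, the group colors at least $\frac m{2k}|E^*|$ edges in expectation. The sizes of the groups add up to $k$, and the theorem follows.
\end{proof}

The matching upper bound uses the instance and the dual solution of Gamlath et al.~\cite{GKMSW}, with each edge replaced by a $k$-regular graph.

\begin{theorem}\label{thm:half}
For every $k$, every (possibly randomized) algorithm $\A$ has $C_\A(k)\le\frac12$, even on bipartite graphs.
\end{theorem}

\begin{proof}
Let $n$ be even, and take disjoint vertex sets $L_1,\dots,L_n,R_1,\dots,R_n$, each of size $N\ge k$. In round $i=1,\dots,n$, reveal a $k$-regular bipartite graph between $L_j$ and $R_l$ whenever $j+l=i+1$. The $kNi$ edges of round $i$ form a $k$-colorable graph.

Let $Y_i$ be the expected number of edges colored in the first $i$ rounds, and let $\psi_j=(n/2+1-j)^+$. A colored edge between $L_j$ and $R_l$ is counted in $n+2-j-l\le\psi_j+\psi_l$ of the numbers $Y_i$. Each vertex has at most $k$ colored edges, so
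\[
\sum_{i=1}^nY_i\le2kN\sum_{j}\psi_j=\frac{kNn(n+2)}4=\frac{n+2}{2(n+1)}\sum_{i=1}^nkNi .
\]
For some $i$, therefore, $Y_i\le\frac{n+2}{2(n+1)}\,kNi$. The input ends after that round. Both $N$ and $n$ can be arbitrarily large.
\end{proof}

\begin{corollary}
For every $k\ge10^{32}$, \LOT\ is an optimal algorithm for \mck, with competitive ratio exactly $\frac12$.
\end{corollary}

\section{Deterministic Coloring of General Graphs}

Throughout this section, $\D$ is a deterministic algorithm, so the adversary can observe its decisions.

A \emph{pair} $(u,v)$ consists of a \emph{left} vertex $u$ and a \emph{right} vertex $v$, not necessarily adjacent, with $\C_u\cap\C_v=\emptyset$. Its \emph{type} is $(\C_u,\C_v)$. Different pairs have no vertex in common. To \emph{cross} two pairs $(u,v)$ and $(u',v')$ of the same type means to reveal the edge $uv'$. If this edge is colored, its color lies outside
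\[
\C_u\cup\C_{v'}=\C_u\cup\C_v=\C_{u'}\cup\C_{v'} .
\]
So both are still pairs afterwards, whatever $\D$ does. In particular, the two vertices of a pair never have more than $k$ colored edges between them in total.

Consider the random walk that starts at $(0,0)$ and in each step increases a uniformly chosen coordinate by $1$. It stays put once a coordinate equals $k$.

\begin{lemma}\label{lem:blocks}
Let $t\le2k$. Starting from $N$ pairs of new vertices, the adversary can perform crossings so that all but $O_k(1)$ pairs lie in \emph{blocks} of $2^t$ pairs, with no edge leaving a block. For a uniformly random pair $(u,v)$ of any block, $(d(u),d(v))$ is distributed as the walk after $t$ steps.
\end{lemma}

\begin{proof}
Initially each pair is a block. The \emph{signature} of a pair is its type together with its two degrees. Two blocks are \emph{alike} if they have the same multiset of signatures.

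In each step, match up blocks that are alike, and abandon the $O_k(1)$ blocks left over. For two matched blocks, match each pair of the first with a pair of the second that has the same signature. Cross these two pairs unless one of their degrees is $k$, and then merge the blocks. A crossing increases the left degree of one pair and the right degree of the other. This is one step of the walk. New edges join previously separate blocks, so the graph is simple.
\end{proof}

The graph built in Lemma~\ref{lem:blocks} is bipartite and has maximum degree at most $k$.

\begin{theorem}\label{thm:colorable}
On $k$-colorable bipartite graphs, the competitive ratio of every deterministic algorithm is at most
\[
\frac{k}{2k-\sqrt{2k}}=\frac12+O(k^{-1/2}).
\]
\end{theorem}

\begin{proof}
Apply Lemma~\ref{lem:blocks} with $t=2k$. Let $X$ be the number of moves that the walk makes, and let $Y$ be the final difference of its coordinates. Then $X=2k-|Y|$. Optional stopping gives $\E[Y^2]=\E[X]\le2k$, so $\E[X]\ge2k-\sqrt{2k}$. The graph therefore has at least $N(2k-\sqrt{2k})/2-O_k(1)$ edges, and $\OPT$ colors all of them. The algorithm colors at most $Nk/2$ edges. Let $N$ tend to infinity.
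\end{proof}

On general graphs, the adversary can do better against a fair algorithm.

\begin{theorem}\label{thm:fair}
If $\D$ is fair and deterministic, then $C_\D(k)\le2\sqrt3-3+O(k^{-1/2})$, even on bipartite graphs.
\end{theorem}

\begin{proof}
Let $t=\lceil2(2-\sqrt3)k\rceil\le k$ and $\theta=t/(2k)$. Apply Lemma~\ref{lem:blocks} with this $t$. Before each step, a pair uses fewer than $k$ colors, so $\D$ colors every edge. Afterwards, each pair in a block has a type $(S,T)$ with $|S|+|T|=t$. The degree of a random vertex of a block has the distribution $\mathrm{Bin}(t,\frac12)$.

In each class of alike blocks, designate blocks as \emph{light} or \emph{heavy} in the proportion $2k:(2k-t)$, abandoning $O_k(1)$ blocks. If there are $n_{S,T}$ light pairs of type $(S,T)$, there are then $(1-\theta)n_{S,T}$ heavy ones. Let $n=\sum n_{S,T}$.

Next, the adversary gives the heavy vertices more colors in $k-t$ rounds. It keeps them in \emph{couples} $(u,v)$ with
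\[
\C_u=S\cup R,\qquad \C_v=T\cup R,
\]
where $(S,T)$ is the original type and $R$ is disjoint from $S\cup T$. Initially, the couples are the heavy pairs and $R=\emptyset$.

In each round, the adversary matches up couples that have the same $(S,T,R)$ and no edges between them. Degrees are at most $k$, so a maximal such matching misses only $O_k(1)$ couples, which are abandoned. For matched couples $(u,v)$ and $(u',v')$, it reveals $uv'$ and $u'v$. Both edges get colors outside $S\cup T\cup R$. The new couples are $(u,v')$ and $(u',v)$, and each has one more color in its set $R$.

After the last round, a heavy right vertex has all colors except those in $S$, and a heavy left vertex has all colors except those in $T$. For each $(S,T)$, the adversary now reveals all edges between light and heavy vertices of this original type on opposite sides. All these edges are rejected. Thus $\D$ colors at most
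\[
\frac{nt}2+(1-\theta)n\,\frac{2k-t}2+O_k(1)=nk(1-\theta+\theta^2)+O_k(1)
\]
edges.

For an offline solution, take the $nk\theta$ edges inside the light blocks. To each light vertex of degree $d$ within its block, add $\lfloor k-\max\{d,t/2\}\rfloor$ of the rejected edges, spread evenly over the corresponding heavy vertices. Since $(k-t/2)n_{S,T}=k(1-\theta)n_{S,T}$, all degrees are at most $k$ after we drop $O_k(1)$ edges to allow for abandoned vertices and rare types. The average of $(d-t/2)^+$ is at most $\sqrt t/4$. The graph is bipartite, so
\[
\OPT\ge nk(2-\theta)-n\bigl(\sqrt t/2+2\bigr)-O_k(1).
\]
Letting $N$ tend to infinity gives $C_\D(k)\le\frac{1-\theta+\theta^2}{2-\theta}+O(k^{-1/2})$. The fraction equals $2\sqrt3-3$ at $\theta=2-\sqrt3$, and our $\theta$ is within $1/k$ of this value.
\end{proof}

The lower bounds of~\cite{FN} for fair algorithms now give the following.

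\begin{corollary}
As $k$ tends to infinity, the competitive ratio of every fair deterministic algorithm, and in particular of \FF, tends to $2\sqrt3-3$. On $k$-colorable graphs, the optimal deterministic ratio tends to $\frac12$.
\end{corollary}

Finally, we show that rejecting edges does not allow a deterministic algorithm to reach $\frac12$. The next lemma lets the adversary dispose of any set of vertices at the ratio $\frac12$.

\begin{lemma}\label{lem:close}
Let $Q$ be a set of vertices at any point in the input. The adversary can reveal edges between $Q$ and a set $Q'$ of $|Q|$ new vertices so that the following hold.
\begin{enumerate}
\item[(i)] At the end, $\sum_{v\in Q\cup Q'}|\C_v|\le k|Q|$.
\item[(ii)] The new edges contain a $k$-colorable subgraph with $k|Q|-O_k(1)$ edges.
\end{enumerate}
\end{lemma}

\begin{proof}
Pair each vertex of $Q$ with its own vertex of $Q'$. As long as two distinct pairs $(u,v)$ and $(u',v')$ have the same type and $uv'$ has not been revealed, cross them. This process ends, and (i) holds because the pairs remain pairs.

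At the end, the pairs of any one type span a complete bipartite graph minus a perfect matching. If there are more than $k$ of them, this graph has a $k$-regular spanning subgraph. The remaining types account for $O_k(1)$ pairs, which proves~(ii).
\end{proof}

\begin{theorem}\label{thm:det}
For every $k\ge3$, every deterministic algorithm $\D$ has $C_\D(k)<0.497$.
\end{theorem}

\begin{proof}
Let $d=\lfloor k/3\rfloor$ and $\theta=d/k$, so that $\frac15\le\theta\le\frac13$. The adversary first reveals many disjoint copies of $K_{d,d}$. The \emph{kind} of a vertex is its side together with its color set at this time.

After abandoning $O_k(1)$ copies, divide the copies into six batches with vertex sets $P_1,\dots,P_6$. Do this so that each kind occurs equally often in all batches, and so that this number is divisible by $k$. Let $p=|P_i|$, and let $sk$ be the average size of the color sets in a batch. Then $s\le\theta$.

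For each kind that occurs $p'$ times per batch, create $(1-\theta)p'$ new vertices assigned to that kind. Let $B$ be the set of all new vertices. In round $i=1,\dots,6$, reveal all edges between $P_i$ and $B$ that join vertices of the same kind. Let $z_i$ be the number of edges colored in this round.

A vertex of $B$ never receives a color from the color set of its kind. So at most $y_0=(1-\theta)(1-s)kp\le kp$ edges at $B$ can be colored, and $y_i=y_0-z_1-\dots-z_i$ is nonnegative. Since
\[
\sum_{i=1}^62^{i-1}(z_i-y_i)=\sum_{i=1}^62^{i-1}(y_{i-1}-2y_i)=y_0-64y_6\le kp,
\]
some round $i$ has $z_i-y_i\le kp/63$. The adversary stops after the first such round and applies Lemma~\ref{lem:close} to the other five batches.

On $P_i\cup B$, an offline solution can take the copies of $K_{d,d}$ together with disjoint copies of $K_{k,k-d}$ between $P_i$ and $B$. This graph is bipartite and $k$-regular, and it has $kp(1-\theta/2)$ edges. In comparison,
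\begin{align*}
\sum_{v\in P_i\cup B}|\C_v|&=skp+z_i+y_0-y_i\\
&\le kp\Bigl(1-\theta+\theta^2+\frac1{63}\Bigr)
\le kp\Bigl(1-\frac\theta2-\frac5{126}\Bigr),
\end{align*}
where the last step uses $\theta/2-\theta^2\ge\frac1{18}$.

Let $L=kp(1-\theta/2)+5kp\le6kp$. By Lemma~\ref{lem:close}, $\OPT\ge L-O_k(1)$, while $\D$ colors at most
\[
\frac12\Bigl(L-\frac{5kp}{126}\Bigr)+O_k(1)\le\Bigl(\frac12-\frac5{1512}\Bigr)L+O_k(1)
\]
edges. Since $p$ can be arbitrarily large and $\frac12-\frac5{1512}<0.497$, the theorem follows.
\end{proof}

\section{Open Problems}

The optimal ratio is $\frac12$ for $k\le2$, by~\cite{FN} and Theorem~\ref{thm:half}, and for $k\ge10^{32}$. Is it $\frac12$ for every $k$? Better constants in Lemma~\ref{lem:key} would lower the threshold. Small values such as $k=3$ seem to need another idea, since the colors cannot then be divided into many large groups. It is also open whether $\frac12$ can be attained in polynomial time, or on multigraphs.

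For $k\ge3$, the optimal deterministic ratio lies between $2\sqrt3-3$ and $0.497$. By Theorem~\ref{thm:fair}, a deterministic algorithm that beats the lower value by a constant for large $k$ must sometimes reject an edge that it could color.

\begin{thebibliography}{99}
\bibitem{BMN} A. Bar-Noy, R. Motwani and J. Naor. The greedy algorithm is optimal for on-line edge coloring. \emph{Information Processing Letters} 44:251--253, 1992.
\bibitem{BSVW1} J. Blikstad, O. Svensson, R. Vintan and D. Wajc. Online edge coloring is (nearly) as easy as offline. STOC 2024. arXiv:2402.18339.
\bibitem{BSVW2} J. Blikstad, O. Svensson, R. Vintan and D. Wajc. Online edge coloring: Sharp thresholds. arXiv:2507.21560, 2025.
\bibitem{CPW} I. R. Cohen, B. Peng and D. Wajc. Tight bounds for online edge coloring. FOCS 2019. arXiv:1904.09222.
\bibitem{EFGT} T. Ezra, M. Feldman, N. Gravin and Z. G. Tang. Online stochastic max-weight matching: Prophet inequality for vertex and edge arrival models. EC 2020. arXiv:2002.09807.
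\bibitem{FM} L. M. Favrholdt and J. W. Mikkelsen. Online edge coloring of paths and trees with a fixed number of colors. \emph{Acta Informatica} 55:57--80, 2018. arXiv:1405.3817.
\bibitem{FN} L. M. Favrholdt and M. N. Nielsen. On-line edge-coloring with a fixed number of colors. \emph{Algorithmica} 35:176--191, 2003.
\bibitem{GKMSW} B. Gamlath, M. Kapralov, A. Maggiori, O. Svensson and D. Wajc. Online matching with general arrivals. FOCS 2019. arXiv:1904.08255.
\bibitem{GTW} N. Gravin, Z. G. Tang and K. Wang. Online stochastic matching with edge arrivals. arXiv:1911.04686, 2019.
\bibitem{KVV} R. M. Karp, U. V. Vazirani and V. V. Vazirani. An optimal algorithm for on-line bipartite matching. STOC 1990.
\end{thebibliography}

\end{document}
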